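# Flipping one bit: a short proof of the Zhou–Bruck theorem on fair bits from Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Bruck showed how to extract independent unbiased bits from an unknown finite Markov chain, in expected linear time and with efficiency approaching the entropy bound. We give a short, self-contained proof for their algorithms, with arbitrary block schemes and window sizes. Correctness follows from one probability-preserving involution, which flips a chosen output bit and fixes all later bits. Efficiency follows from one decoding inequality.

## 1. The theorem

Fix $S=\{1,\dots,n\}$ with $n\ge2$. Let $X=X_1\cdots X_N$ be a Markov chain on $S$, with any initial law and any transition matrix. Entropy $H$ is measured in bits, and $\log$ means $\log_2$.

A random binary word $Y$ is **fair** if $P(Y=y)$ depends only on $|y|$. In other words, given their number, its bits are independent and unbiased.

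A **scheme** is a map $\Psi:S^*\to\{0,1\}^*$ such that $\Psi(F)$ is fair whenever $F$ consists of a fixed number of i.i.d. letters, whatever their law. **Elias's scheme** [3] splits each class of words with the same letter counts into groups whose sizes are distinct powers of two. It maps each group of size $2^\ell$ bijectively onto $\{0,1\}^\ell$.

The **exit sequence** $\pi_i(x)$ of a word $x$ lists, in order, the letters that immediately follow the occurrences of $i$. The two algorithms below, from [1], cut blocks $F$ out of the exit sequences and concatenate the words $\Psi(F)$.

* **Algorithm A** processes one block for each of $i=1,\dots,n$, in that order. The block is $\pi_i(x)$ if $i=x_N$, and otherwise $\pi_i(x)$ without its last letter. Empty blocks are ignored.
* **Algorithm B** is given positive integers $w_i(1),w_i(2),\dots$ for each state $i$, called windows. It cuts $\pi_i(x)$ into consecutive blocks of these lengths. A block ending at position $m$ of $\pi_i(x)$ is processed at the $(m+1)$st visit to $i$, if that visit occurs.

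The second description agrees with the pseudocode in [1]. There the buffer of $i$ is tested only on arrival at $i$, and at the $(m+1)$st visit exactly $m$ exits from $i$ have been read.

Write $Y(x)$ for the output on $x$, and put $Y=Y(X)$.

**Theorem.**

**(a) Fairness.** For every chain, every $N$, every scheme and all windows, the outputs of A and B are fair.

**(b) Efficiency.** Every fair function $Y$ of $X$ satisfies $E|Y|\le H(X)$. With Elias's scheme, the loss $H(X)-E|Y|$ is, uniformly over all chains on $S$,

* $O(\log N)$ for A;
* $O\big(w+N\log(w+1)/w\big)$ for B with constant window $w$;
* $o(N)$ for B if $w_i(k)\to\infty$ and $w_i(k)=o(k)$ for every $i$.

**(c) Exact rate.** Suppose the chain has a unique stationary law $u$. For any scheme, B with constant window $w$ satisfies $E|Y|/N\to\sum_i u_i\eta_i(w)$. Here $\eta_i(w)=E|\Psi(F)|/w$, where $F$ consists of $w$ independent samples from row $i$ of the transition matrix.

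**(d) Time.** B processes $N$ letters in worst-case time $O(N)$ in each of two cases:

* the windows are bounded;
* $\Psi$ is Elias's scheme and $w_i(k)=1+\lfloor\frac12\log_n k\rfloor$.

Time is counted on a random-access machine with $O(\log N)$-bit words. In the last case a single algorithm is fair, runs in linear time and attains the entropy rate. Section 5 also proves expected linear time in the number of *output* bits.

## 2. Earlier proofs and what is new

Von Neumann [2] and Elias [3] solved the i.i.d. problem. Blum [4] found the timing rule of Algorithm B and proved it correct for windows of length two. Zhou and Bruck note that his proof does not extend to their setting. Their Theorems 6–9 give (a), the asymptotic optimality of A, the formula (c) and the linear-time claim. We use the numbering of the December 2010 version of [1]. Their Algorithm C, which is optimal at each fixed input length, is a separate result that we do not reprove. Seroussi and Weinberger [9] generalize that algorithm and determine its loss up to a constant.

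The only earlier proof I know for the general Algorithm B is the one in [1]. It has two stages.

1. A feasibility lemma shows that exit sequences can be permuted if their last letters stay fixed (Lemmas 4, 5, 14 and 15).
2. Inputs are partitioned into classes by the letter counts of all their blocks and by their leftover buffers. The number of inputs in a class with a given output is expressed as a sum of products, over all ways of dividing the output length among the blocks. The processing order varies within a class. So this formula needs an induction on the number of blocks, together with the claim that the last processed block is the same throughout the class.

Known results shorten the first stage. It follows from the last-exit-tree form of the BEST theorem [5], or from the abelian property of stacks [6, 7]. The simplest previously available route I know is that shortcut followed by the second stage.

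**The new contribution is to remove the second stage.** We change one block and ask only that the *later* output bits stay fixed. Earlier blocks may be reordered, but only their total output length matters, and that does not depend on their order. This needs no partition of the inputs, no counting formula and no induction over blocks. The same argument handles A and B.

Of the first stage we need only one case, Lemma 14 of [1]. We prove it directly by making a rearrangement and then undoing it. This is a variant of the least-action argument of Diaconis and Fulton [6] (see also [7]), and it uses no trees.

Three further credits are due. The polynomial argument in Section 3.1 is that of [1, Lemma 1]. Flipping a bit while keeping an output suffix occurs inside an induction in [8], for a different algorithm on i.i.d. input. The entropy accounting in Section 4 is a familiar idea, which Garivier [10] uses for Peres's scheme. Here it replaces the limiting arguments for optimality and needs no ergodicity.

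Apart from elementary facts about entropy, the only results we quote are the strong law of large numbers and the basic ergodic and renewal facts for finite chains. The proof of (a) quotes nothing.

## 3. Proof of fairness

### 3.1. Flipping a bit of one block

Let $F$ consist of $w$ i.i.d. letters, and let $|y|=|y'|$. Then
$$P(\Psi(F)=y)-P(\Psi(F)=y')$$
is a homogeneous polynomial in the letter probabilities. It vanishes on the simplex, so all its coefficients are zero. Thus $y$ and $y'$ have equally many preimages with any given letter counts.

For each $d$ we can therefore pair off the words $F$ with $|\Psi(F)|\ge d$ so that partners are rearrangements of each other and their outputs differ exactly in bit $d$. Fix such pairings, and call the paired words **$d$-partners**.

### 3.2. Rearranging the exits from the current state

Given a word $x$, write each $\pi_i(x)$ on a stack of cards at $i$, first letter on top. A walker starts at $x_1$. It repeatedly removes the top card at its current state and moves to the state written on that card. It stops when it finds an empty stack. This walker traces $x$, so **a word is determined by its first letter and its exit sequences**.

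**Lemma.** Let $x$ end in $j$, and let $\sigma$ be a rearrangement of $\pi_j(x)$. There is a word $x'$ with the same length, first letter and last letter as $x$, such that $\pi_j(x')=\sigma$ and $\pi_i(x')=\pi_i(x)$ for $i\ne j$.

*Proof.* Put the stack at $j$ in the order $\sigma$, and let $x'$ be the walker's new path. Each visit after the start uses up a card naming the visited state, and $x$ used every card. So $x'$ visits no state more often than $x$ does. The stack at $i\ne j$ has a card for each visit of $x$ to $i$, so it is never found empty. Hence $x'$ stops at $j$, having used all of $\sigma$ and a prefix of each other stack.

Now apply the same construction to the word $x'$, rearranging $\sigma$ back into $\pi_j(x)$. The resulting path $x''$ runs on prefixes of the original stacks, so it is a prefix of $x$. By the first paragraph it stops at $j$ after using all of $\pi_j(x)$. It therefore reaches the last visit of $x$ to $j$, which means $x''=x$. Thus
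$$|x|=|x''|\le|x'|\le|x|,$$
and $x'$ used every card. ∎

### 3.3. The involution

In both algorithms, each processed block $F$ of a state $j$ has a **closing time** $t$, at which $x_t=j$ and $F$ is a suffix of $\pi_j(x_1\cdots x_t)$. For B this is the time at which $F$ is processed. For A it is the last visit to $j$.

Fix $r\ge1$, and let $x\in S^N$ satisfy $|Y(x)|\ge r$. Say that bit $r$ of $Y(x)$ is bit $d$ of $\Psi(F)$, where $F$ is a block of $j$ with closing time $t$. Apply the Lemma to $x_1\cdots x_t$ to replace $F$ by its $d$-partner $F'$. Then append $x_{t+1}\cdots x_N$, and call the result $x'$.

The words $x$ and $x'$ have the same first letter and the same exit sequences, except that $F$ has become $F'$. They make each transition equally often, so they have the same probability.

Their prefixes of length $t$ both end in $j$ and visit each state equally often, and after time $t$ the words agree. So $F'$ closes at time $t$ in $x'$. Algorithm B processes the same blocks before time $t$, possibly in a different order, and the same blocks after time $t$, in the same order. Algorithm A processes all the other blocks unchanged and in the same order. In both cases,
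$$Y(x)=a\,\Psi(F)\,b,\qquad Y(x')=a'\,\Psi(F')\,b,\qquad |a|=|a'|.$$

In particular, bit $r$ of $Y(x')$ is bit $d$ of $\Psi(F')$. Applying the construction to $x'$ therefore restores $F$, and with it $x$. We have a probability-preserving involution that **flips output bit $r$ and fixes the output length and all later bits**.

For a binary word $z$ with $|z|<\ell$, take $r=\ell-|z|$. The involution gives
$$P(|Y|=\ell,\ Y\text{ ends in }0z)=P(|Y|=\ell,\ Y\text{ ends in }1z).$$
So if we prescribe the bits from right to left, each one halves the probability. Hence
$$P(Y=y)=2^{-|y|}\,P(|Y|=|y|),\tag{1}$$
which proves (a). ∎

**Infinite input.** Algorithm B only appends to its output. Summing (1) over all extensions of $y$ and letting $N\to\infty$ gives
$$P(\text{the stream begins with }y)=2^{-|y|}\,P(\text{the stream has at least }|y|\text{ bits}).$$
An almost surely infinite output stream is therefore i.i.d. and unbiased.

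**Example.** Take windows of length two and von Neumann's scheme, which sends an increasing pair to $0$ and a decreasing pair to $1$. For $r=3$ the involution exchanges the following inputs.

| Input | Blocks in processing order | Output |
|---|---|---|
| 1 2 2 4 2 1 3 5 3 3 1 | 24, 53, **23** | 0 1 **0** |
| 1 3 5 3 3 1 2 2 4 2 1 | 53, 24, **32** | 1 0 **1** |

The earlier blocks do change places. This is why the proof reads the output from right to left.

## 4. Proof of efficiency

**Part (b).** If $Y$ is a fair function of $X$, then $E|Y|=H(Y\mid|Y|)\le H(X)$.

For the other direction, let $R$ be a record containing:

* the letter $X_1$;
* for each processed block, in processing order, its state, its letter counts and the length of its output;
* the unprocessed tail of each exit sequence.

The letter counts and output length of a block identify its Elias group. Its output bits then identify the block. So $R$ and $Y$ determine the exit sequences, and hence $X$. Since $R$ also determines $|Y|$,
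$$H(X)\le H(R)+H(Y\mid R)\le H(R)+E|Y|.\tag{2}$$

The entry for a block $F$ consists of $n+2$ integers of size $O(|F|)$. If $T$ is the total length of the tails, then $R$ has a self-delimiting binary description of length
$$O\Big(1+T+\sum_F\log(|F|+1)\Big).\tag{3}$$
The maximum of this length over all inputs bounds $H(R)$, and so bounds the loss.

For A there are at most $n$ blocks and $T\le n$, which gives $O(\log N)$.

For B each tail is no longer than the next window of its state. With constant window $w$ there are at most $N/w$ blocks and $T\le nw$, which gives the second bound.

If $w_i(k)=o(k)$, then $T\le\sum_i\max_{k\le N}w_i(k)=o(N)$. If also $w_i(k)\to\infty$, then for each $\varepsilon>0$ all but finitely many windows satisfy $\log(w_i(k)+1)\le\varepsilon w_i(k)$. The blocks have total length less than $N$, so the sum in (3) is at most $\varepsilon N+O_\varepsilon(1)$. This gives the third bound. ∎

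**Part (c).** Generate the chain by the walker of Section 3.2, using independent infinite stacks whose cards at $i$ are i.i.d. samples from row $i$. Let $v_i$ be the number of visits to $i$ by time $N$. By the ergodic theorem, $v_i/N\to u_i$ almost surely.

Algorithm B processes the first $v_i/w+O(1)$ blocks of stack $i$. The output lengths of the successive blocks of that stack are i.i.d. with mean $w\eta_i(w)$. The strong law gives $|Y|/N\to\sum_i u_i\eta_i(w)$ almost surely. Since $|Y|/N$ is bounded, the means converge too. ∎

## 5. Proof of the time bounds

**Part (d).** Store each buffer as a base-$n$ integer together with its length, and look up $\Psi$ in a table. Each input letter then costs $O(1)$ operations, and the total output has length $O(N)$. For bounded windows the table is fixed and finite.

Now let $w_i(k)=1+\lfloor\frac12\log_n k\rfloor$. This window grows by one each time $k$ reaches the next power of $n^2$. Build the table for length $w$ when it is first needed: sort the $n^w$ words by letter counts, split each class into groups, and number each group. This takes $O(n^w w^C)$ operations for a constant $C$. Since $k\le N$, we have $n^w\le n\sqrt N$. All the tables together therefore cost $\sqrt N(\log N)^{O(1)}=o(N)$. ∎

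**Time per output bit.** "Expected linear time" can also mean that $m$ bits take expected time $O(m)$. This holds for constant windows, and for the growing windows of (d), whenever the chain has a unique stationary law $u$ and the limiting output rate is positive. The constant now depends on the chain.

To see this, let $\xi_k$ be the output length of block $k$ of stack $i$. We can choose $i$ with $u_i>0$, and $c>0$, so that $E\xi_k\ge c\,w_i(k)$ for all large $k$. For constant windows this follows from (c). For growing windows the rate is the entropy rate $\sum_i u_ih_i$, where $h_i$ is the entropy of row $i$. The argument for (2), applied to one i.i.d. block of length $w$, gives mean output length at least $wh_i-O(\log(w+1))$.

Put $W_k=w_i(1)+\dots+w_i(k)$. Let $K$ be the first index with $\xi_1+\dots+\xi_K\ge m$, and let $J=\min(K,M)$ for an integer $M$. The event $\{J\ge k\}$ is independent of $\xi_k$. Also $\xi_k=O(w_i(k))=o(W_k)$ deterministically, which bounds the overshoot. Hence
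$$c\,EW_J-O(1)\le E\sum_{k\le J}\xi_k\le m+\tfrac c2\,EW_J+O(1).$$
Letting $M\to\infty$ gives $EW_K=O(m)$.

At least $m$ bits have appeared by the $(W_K+1)$st visit to $i$. Block $k$ corresponds to $w_i(k)$ excursions from $i$. These are independent of $\{K\ge k\}$, and each has mean length $1/u_i$. The expected number of input letters needed is thus at most $O(1)+EW_K/u_i=O(m)$. By (d), the expected running time is also $O(m)$. ∎

## 6. A closing remark

The Lemma is needed only because we prove the theorem for Algorithms A and B themselves. If one merely wants *some* fair linear-time algorithm attaining the entropy rate, it can be skipped.

Cut the input into consecutive segments that share their endpoints, giving the $k$th segment $w=1+\lfloor\frac12\log_n k\rfloor$ transitions. Classify segments by first letter, last letter and transition counts, and apply Elias's grouping to these classes. This is Algorithm C of [1], run on each segment.

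Replacing a segment by another in its group preserves the probability of the input and changes only that segment's output. So any single output bit can be flipped, and (1) holds. A group has a description of $O(\log(w+1))$ bits, so (2) gives loss $o(N)$. The table for length $w$ has $n^{w+1}$ entries, so the proof of (d) applies as well.
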